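\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\wY}{\widehat Y}

\title[Optimal regularity for prescribed maximizing measures]{The optimal regularity of potentials with a prescribed maximizing measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all moduli of continuity $\omega$ for which Lebesgue measure is the unique maximizing measure of some $\omega$-continuous function over the doubling map. An explicit function achieves the modulus $1/\log(1/t)$, and no modulus of smaller order is possible. The same criterion holds for every Gibbs measure of a mixing uniformly hyperbolic system, and on one-sided shifts the best constant is a relative entropy. For a Gibbs measure which does not have maximal entropy, we also find the optimal modulus of a potential that freezes on it. This modulus is $1/\sqrt{\log(1/t)}$.
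\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of ergodic optimization is that the regularity of a function limits which invariant measures can maximize its integral \cite{Je19}. Over an expanding map, a typical Lipschitz function is maximized by a periodic orbit \cite{Co16}, and a Dini continuous function has a fully supported maximizing measure only if all invariant measures are maximizing \cite{Bo01}. Continuity alone imposes no restriction. Every ergodic measure is \emph{exposed} by some continuous function, meaning that it is the unique maximizing measure of that function \cite{Je06b, IP84}. The proof is not constructive, and Jenkinson \cite[Problem 3.9]{Je06a} asked for an explicit function exposing Lebesgue measure for the doubling map. One was recently found by Huang, Jenkinson, Li and Zhao \cite{HJLZ}. This leaves open the question of where, between Dini continuity and mere continuity, it becomes possible to expose Lebesgue measure. We answer that question here.

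Our main result, Theorem \ref{t.expose}, states that Lebesgue measure is exposed by a function with modulus of continuity $\omega$ if and only if
\begin{equation}\label{e.crit}
\liminf_{\delta\to0}\ \frac{1}{\log\log(1/\delta)}\int_\delta^1\frac{\omega(t)}{t}\,dt>0 .
\end{equation}
Thus the modulus $1/\log(1/t)$ is possible, while any $o(1/\log(1/t))$ is not. In particular, the Dini condition is not the threshold. The criterion is the same for the equilibrium state of any H\"older potential over a mixing subshift of finite type, expanding map or Axiom A basic set. Its sufficiency needs no uniform hyperbolicity, and holds for instance for Lebesgue measure under every ergodic toral endomorphism.

On a one-sided shift, the critical modulus corresponds to $\var_n f$ of order $1/n$, and we can identify the best constant. Suppose that $f$ exposes a Gibbs measure $\mu$ and that $\var_1f+\dots+\var_nf\le(1+o(1))\log n$. Theorem \ref{t.const} shows that $\int f\,d\mu-\int f\,d\nu$ is at most the relative entropy of $\nu$ with respect to $\mu$, and that this bound is sharp for every $\nu$.

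A potential $f$ \emph{freezes} on $\mu$ if $\mu$ is an equilibrium state of $\beta f$ for all large $\beta$. Explicit potentials that freeze on proper subshifts were given by Hofbauer \cite{Ho77}, by Bruin and Leplaideur \cite{BL13}, and by Chazottes, Kucherenko and Quas \cite{CKQ}. Hedges showed that every ergodic measure of a shift is the frozen state of a continuous potential \cite{He24}, which can be computed from the measure and its entropy \cite{He26}. These last results prescribe no modulus of continuity. Theorem \ref{t.freeze} shows that for a Gibbs measure of non-maximal entropy, such as a biased Bernoulli measure, the optimal modulus is $1/\sqrt{\log(1/t)}$.

Our method is to penalize large Birkhoff sums and then refund the penalty slowly, over dyadic time scales. The refund never exceeds the penalty on average, and a moment estimate shows that under $\mu$ it is eventually paid in full. The unpaid balance evolves by the recursion $W\mapsto(W+W'-b)^+$. For independent random variables, this recursion was studied by Collet, Eckmann, Glaser and Martin \cite{CEGM} and by Derrida and Retaux \cite{DR14}. Our estimate is a generating function argument in the spirit of \cite{CEGM}, arranged so that independence is not needed. The obstructions come from an argument modelled on the Erd\H os--R\'enyi law of large numbers \cite{ER70}, and from the fluctuations in the Shannon--McMillan--Breiman theorem.

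The closest earlier work is \cite{HJLZ}, which treats Haar measure for all ergodic endomorphisms of compact metrizable abelian groups. There too, other measures are detected by Birkhoff averages, and the detectors are corrected on longer time scales. The theorems of \cite{HJLZ} assert no modulus of continuity, and their new obstructions concern Fourier coefficients. Condition \eqref{e.crit} is the negation of the \emph{weak log-log Dini} condition of Jiang, Li and Sun \cite{JLS}, who proved that it is the threshold for the existence of some freezing transition. A condition of the same kind appears in Pavlov's uniqueness theorem \cite{Pa19}. A transition in the sense of \cite{JLS} requires the equilibrium state to change at a finite temperature, which does not happen for a function exposing the measure of maximal entropy. The examples of \cite{JLS} are functions of the distance to a proper subshift, and do not expose fully supported measures.

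Several questions remain. We do not know whether \eqref{e.crit} is necessary for non-hyperbolic toral automorphisms. For freezing, we find the optimal order of the modulus but do not classify all irregular moduli. Finally, no single modulus serves all ergodic measures, as we explain after Theorem \ref{t.freeze}, and it would be good to know the optimal modulus for measures with polynomial large deviations.

\section{Preliminaries}

\subsection{Potentials and moduli of continuity.}
Throughout, $T$ is a Lipschitz map of a compact metric space $(X,d)$, and $L\ge2$ is a Lipschitz constant for $T$. All measures are invariant Borel probability measures. We write $S_nf=\sum_{i<n}f\circ T^i$, and $\|f\|$ for the supremum norm. The entropy of $\nu$ is $h(\nu)$, the pressure of $f$ is $P(f)=\sup_\nu\{h(\nu)+\int f\,d\nu\}$, and the measures attaining this supremum are the \emph{equilibrium states} of $f$. A measure is \emph{maximizing} for $f$ if it attains $\sup_\nu\int f\,d\nu$. If $f$ freezes on $\mu$, then letting $\beta\to\infty$ shows that $\mu$ is maximizing.

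A \emph{modulus} is a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. A function $f$ is \emph{$\omega$-continuous} if
\[
\|f\|_\omega=\|f\|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(d(x,y))}<\infty .
\]
For bounded $f$, this only needs to be checked when $d(x,y)$ is small. Set
\[
\Omega(r)=\int_0^r\omega(e^{-s})\,ds .
\]
Then $\Omega(r)=o(r)$, and \eqref{e.crit} says that $\liminf_{r\to\infty}\Omega(r)/\log r>0$. We write $\omega_\alpha(t)=(1+\log^+(1/t))^{-\alpha}$. Note that $\omega_1$ satisfies \eqref{e.crit}.

\subsection{Shift spaces and Gibbs measures.}
Let $(\Sigma,\sigma)$ be a two-sided, mixing, one-step subshift of finite type with positive entropy, and let $\Sigma^+$ be its one-sided version. We identify functions on $\Sigma^+$ with functions on $\Sigma$ that depend only on $x_0,x_1,\dots$. The distance between two points is $2^{-n}$, where $n$ is the largest integer such that they agree at all coordinates $|i|<n$. For an admissible word $w$ of length $n$, the cylinder $[w]$ is the set of points with $x_0\cdots x_{n-1}=w$. We fix $p$ such that any two admissible words can be joined by a word of length $p$.

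For $f\in C(\Sigma)$, let $\var_nf$ be the supremum of $|f(x)-f(y)|$ over points agreeing at all $|i|<n$, and let $V_n(f)=\var_1f+\dots+\var_nf$. Let $D_n(f)$ be the largest oscillation of $S_kf$ on a cylinder of length $k$, over all $k\le n$. Summing along the orbit gives
\begin{equation}\label{e.DV}
D_n(f)\le2V_n(f),\qquad\text{and}\qquad D_n(f)\le V_n(f)\ \text{ if } f\in C(\Sigma^+).
\end{equation}
In particular $D_n(f)=o(n)$. Every cylinder of length $k$ contains a point of period $k+p$. Comparing with this point, we see that if $\int f\,d\nu\le0$ for all $\nu$, then
\begin{equation}\label{e.over}
S_kf\le D_n(f)+p\|f\|\qquad\text{for }0\le k\le n .
\end{equation}

We recall some facts from \cite{Bo75, PP90}. Let $\varphi$ be H\"older continuous with $P(\varphi)=0$. It has a unique equilibrium state $\mu$, which is ergodic and is called a \emph{Gibbs measure}. There is $Q\ge1$ such that
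\begin{equation}\label{e.gibbs}
Q^{-1}e^{S_n\varphi(x)}\le\mu[x_0\cdots x_{n-1}]\le Qe^{S_n\varphi(x)}
\end{equation}
for all $x$ and $n$. After enlarging $Q$, it follows that for every word $v$ of length $n$ and every union $E$ of cylinders,
\begin{equation}\label{e.mix}
\mu([v]\cap\sigma^{-n}E)\le Q\mu[v]\mu(E),\qquad \mu([v]\cap\sigma^{-n-p}E)\ge Q^{-1}\mu[v]\mu(E).
\end{equation}
By \eqref{e.gibbs}, the \emph{relative entropy} of $\nu$ with respect to $\mu$ is
\[
h(\nu|\mu)=\lim_{n\to\infty}\frac1n\sum_{|w|=n}\nu[w]\log\frac{\nu[w]}{\mu[w]}=-h(\nu)-\int\varphi\,d\nu\ \ge0 .
\]
If $\mu$ is not the measure of maximal entropy, then $\varphi$ is not cohomologous to a constant. In that case $n^{-1/2}S_n(\varphi-\int\varphi\,d\mu)$ converges in distribution to a centered Gaussian with variance $\rho^2>0$ \cite[Chapter 4]{PP90}.

A \emph{Markov coding} of $(X,T)$ is a H\"older surjection $\pi:\Sigma\to X$ such that $\pi\circ\sigma=T\circ\pi$ and $h(\pi_*\nu)=h(\nu)$ for all $\nu$. Such codings exist for $\Sigma$ and $\Sigma^+$, for expanding maps of closed connected manifolds, and for non-trivial mixing basic sets of Axiom A diffeomorphisms \cite{Bo75, Ru78}. Every measure on $X$ lifts to $\Sigma$. Hence a H\"older potential $\varphi$ on $X$ has a unique equilibrium state, namely the image of the Gibbs measure of $\varphi\circ\pi$. We also call this a Gibbs measure.

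Suppose that $f$ is $\omega$-continuous on $X$. Then $\var_n(f\circ\pi)\le\|f\|_\omega\,\omega(e^{a-cn})$ for some $a,c>0$. Comparing the sum with an integral gives a constant $C$ such that
\begin{equation}\label{e.lift}
D_n(f\circ\pi)\le C(1+\Omega(cn))\qquad\text{for all }n.
\end{equation}

\subsection{Subgaussian measures.}
We say that $g\in C(X)$ is \emph{subgaussian} for $\mu$, with constant $C$, if
\[
\int\exp\Big(\sum_{i<n}\lambda_i\,g\circ T^i\Big)d\mu\le\exp\Big(C\sum_{i<n}\lambda_i^2\Big)
\]
for all $n$ and all real $\lambda_i$. Using $e^{|y|}\le e^y+e^{-y}$ and expanding the product, we see that for every $m\ge1$ the function $u=\exp(|S_mg|/\sqrt m)$ satisfies
\begin{equation}\label{e.block}
\int\prod_{i\in A}u\circ T^{mi}\,d\mu\le z^{|A|}\qquad\text{for every finite }A\subset\{0,1,2,\dots\},
\end{equation}
with $z=2e^C$. We say that $\mu$ is \emph{subgaussian} if there are subgaussian Lipschitz functions $g_1,g_2,\dots$ such that $\mu$ is the only invariant measure for which they all have integral zero.

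Chazottes and Gou\"ezel \cite{CG12} proved that Gibbs measures on $\Sigma$ satisfy
\[
\int e^{G-\int G\,d\mu}\,d\mu\le e^{C\sum_i\ell_i^2}
\]
whenever $G(x)=K(x,\sigma x,\dots,\sigma^{n-1}x)$ and $K$ has H\"older constant $\ell_i$ in its $i$th variable. Here $C$ depends only on $\mu$ and the H\"older exponent. So for a Gibbs measure on a system with a Markov coding, every H\"older function with mean zero is subgaussian. Since Lipschitz functions are dense in $C(X)$, the measure is subgaussian. The inequality of \cite{CG12} also holds for systems modelled by Young towers with exponential tails. A further class of examples comes from the classical Riesz product argument.

\begin{lem}\label{l.torus}
Lebesgue measure is subgaussian for every ergodic toral endomorphism. For the doubling map, $\cos2\pi qx$ and $\sin2\pi qx$ are subgaussian with constant $1/2$ for all $q\ge1$.
\end{lem}

\begin{proof}
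Let $g$ be $\cos2\pi\langle\xi,x\rangle$ or $\sin2\pi\langle\xi,x\rangle$, where $\xi$ is a non-zero integer vector. Then $g\circ T^i$ has frequency $M^i\xi$, where $M$ is the transpose of the matrix of $T$. The minimal polynomial of $\xi$ under $M$ is monic with integer coefficients, and none of its roots is zero or a root of unity. By Kronecker's theorem it has a root $\zeta$ with $|\zeta|>1$. Any integer linear relation among the vectors $M^i\xi$ also holds among the numbers $\zeta^i$.

Choose $r$ with $|\zeta|^r\ge2$, and let $I$ be a finite set of indices in one residue class modulo $r$. No non-trivial sum $\sum_{i\in I}\epsilon_i\zeta^i$ with $\epsilon_i\in\{-1,0,1\}$ vanishes. So every non-empty product of distinct functions $g\circ T^i$, $i\in I$, has integral zero. Since $e^{\lambda y}\le\cosh\lambda+y\sinh\lambda$ for $|y|\le1$, we obtain
\[
\int\exp\Big(\sum_{i\in I}\lambda_i\,g\circ T^i\Big)dx\le\prod_{i\in I}\cosh\lambda_i\le\exp\Big(\frac12\sum_{i\in I}\lambda_i^2\Big).
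\]
H\"older's inequality over the $r$ classes shows that $g$ is subgaussian with constant $r/2$. For the doubling map we can take $r=1$.
\end{proof}

\subsection{Sequences adapted to a modulus.}
The next lemma lets us handle arbitrary moduli. For $\omega=\omega_1$ one can simply take $b_k=b$.

\begin{lem}\label{l.seq}
Suppose that $\omega$ satisfies \eqref{e.crit}. Then $\sqrt t\le\omega(t)$ for all small $t$. Moreover, given $R,b>0$, there are numbers $b_k\ge0$ and a constant $C$ such that for all $k,K\ge0$,
\[
\sum_{j<k}b_j\ge bk,\qquad \sum_{j\ge0}2^{-j-1}b_j\le b+1,\qquad \sum_{j\ge K}2^{-j-1}b_j\le C\omega\big(e^{-R2^K}\big).
\]
\end{lem}

\begin{proof}
By monotonicity, $\Omega(e^{r/2})\le\Omega(r)+e^{r/2}\omega(e^{-r})$. For large $r$ the left side is at least a positive multiple of $r$, while $\Omega(r)=o(r)$. Hence $e^{r/2}\omega(e^{-r})\to\infty$, which proves the first claim.

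Let $\eta_k=\omega(e^{-R2^k})$ and $a_k=2^k\eta_k>0$. Since $\Omega(R2^k)\le\Omega(R)+R\sum_{j<k}a_j$, there is $c\in(0,1)$ with $\sum_{j<k}a_j\ge2ck$ for all $k$. Define
\[
e_k=\big(a_k-\tfrac12a_{k+1}\big)+\min\{1,a_k\}^2 .
\]
The first term equals $2^k(\eta_k-\eta_{k+1})$, so it is non-negative, and
\begin{equation}\label{e.tail}
\sum_{k\ge K}2^{-k}e_k\le\eta_K+\sum_{k\in\mathbb Z}\min\{2^{-k},2^k\eta_K^2\}\le5\eta_K .
\end{equation}
Given $k$, let $l$ be the largest index in $[0,k]$ with $a_l\le1$, or $l=0$ if there is none. Then
\[
\sum_{j<l}\big(a_j-\tfrac12a_{j+1}\big)=\tfrac12\sum_{j<l}a_j+\tfrac12(a_0-a_l)\ge cl-\tfrac12,
\]
and $\min\{1,a_j\}=1$ for $l<j<k$. Hence $\sum_{j<k}e_j\ge cl-\frac12+(k-l-1)\ge ck-\frac32$.

Let $\Lambda=2b/c$, and choose $K_0$ with $5\Lambda\eta_{K_0}\le1$. Then choose $K_1\ge K_0$ such that $\Lambda\sum_{K_0\le j<k}e_j\ge bk$ for all $k\ge K_1$. The sequence
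\[
b_k=b\,\mathbf 1_{\{k<K_1\}}+\Lambda e_k\,\mathbf 1_{\{k\ge K_0\}}
\]
has the first property by construction, and the other two by \eqref{e.tail}.
\end{proof}

\section{Main Results}

\begin{thm}\label{t.expose}
Let $(X,T)$ have a Markov coding, let $\mu$ be a Gibbs measure, and let $\omega$ be a modulus. The following are equivalent.
\begin{enumerate}
\item[(i)] Some $\omega$-continuous function exposes $\mu$.
\item[(ii)] There is an $\omega$-continuous function for which $\mu$ is maximizing and some other measure is not.
\item[(iii)] The modulus $\omega$ satisfies \eqref{e.crit}.
\end{enumerate}
Moreover, \textup{(iii)} implies \textup{(i)} for every Lipschitz map $T$ and every subgaussian measure $\mu$.
\end{thm}

\begin{thm}\label{t.const}
Let $\mu$ be a Gibbs measure on $\Sigma^+$. Let $\mathcal E$ be the set of $f\in C(\Sigma^+)$ that expose $\mu$ and satisfy $\liminf_n V_n(f)/\log n\le1$. Then for every measure $\nu$,
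\[
\sup_{f\in\mathcal E}\Big(\int f\,d\mu-\int f\,d\nu\Big)=h(\nu|\mu).
\]
\end{thm}

\begin{thm}\label{t.freeze}
Let $(X,T)$ have a Markov coding, and let $\mu$ be a Gibbs measure which does not have maximal entropy. There is an $\omega_{1/2}$-continuous function $f$ such that $\mu$ is the unique equilibrium state of $\beta f$ for every $\beta\ge1$. Conversely, if an $\omega$-continuous function freezes on $\mu$, then $\liminf_{r\to\infty}\Omega(r)/\sqrt r>0$. In particular, $\omega$ cannot be $o(\omega_{1/2})$ at $0$.
\end{thm}

The measure of maximal entropy must be excluded from Theorem \ref{t.freeze}, since any function that exposes it also freezes on it.

Some hypothesis on $\mu$ is also needed in Theorem \ref{t.expose}. Given any modulus $\omega$, choose increasing powers of two $N_k\ge4^k$, for $k\ge2$, with $\sum_{j\le N_k}\omega(2^{-j})\le4^{-k}N_k$. Let $n_k=2^{-k}N_k$. For a Haar-random $2$-adic integer $\xi$, put $x_i=0$ if $(\xi+i)\bmod N_k$ lies in $[0,n_k)$ for some $k$, and $x_i=1$ otherwise. The law $\mu$ of $x$ is an ergodic measure on the full shift with $\mu[0]\le1/2$.

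Suppose that an $\omega$-continuous $f$ exposes this $\mu$, and that $\int f\,d\mu=0$. Then $f(\bar0)=-2\gamma<0$ at the fixed point $\bar 0$. A typical sequence splits into blocks of length $N_k$ that begin with $n_k$ zeros. By \eqref{e.DV} and \eqref{e.over}, for large $k$ the sum of $f$ over each block is at most $-\gamma n_k+O(2^{-k}n_k)<0$. This contradicts the ergodic theorem.

The theorems rest on two propositions. The first replaces a non-negative function $Y$ by a function $\wY$ of controlled size which has the same $\mu$-integral, and no larger integral for any other measure.

\begin{prop}\label{p.build}
Let $Y:X\to[0,\infty)$ be Lipschitz, let $m\ge1$, and let $b_k\ge0$ satisfy $\sum_k2^{-k}b_k<\infty$. Put $W_0=Y$ and
\[
W_{k+1}=\big(W_k+W_k\circ T^{m2^k}-b_k\big)^+,\qquad s_k=\min\big\{W_k+W_k\circ T^{m2^k},\,b_k\big\},
\]
and define $\wY=\sum_{k\ge0}2^{-k-1}s_k$.
\begin{enumerate}
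\item[(a)] We have $0\le\wY\le\sum_k2^{-k-1}b_k$, and $\int\wY\,d\nu\le\int Y\,d\nu$ for every $\nu$.
\item[(b)] Let $R=4m\log L$ and $t=d(x,y)\in(0,1)$. If $K\ge0$ is the least integer with $t>e^{-R2^K}$, then
\[
|\wY(x)-\wY(y)|\le\Lip(Y)\sqrt t+\sum_{k\ge K}2^{-k-1}b_k .
\]
\item[(c)] Suppose that $e^Y\le1+u$, where $u\ge0$ satisfies \eqref{e.block} for the measure $\mu$ and some $z>0$. Suppose also that either $b_k=b$ for all $k$ with $e^b\ge2+z$, or else $z\ge1$ and $\sum_{j<k}b_j\ge k\log(3z^2)$ for all $k$. Then $\int\wY\,d\mu=\int Y\,d\mu$.
\end{enumerate}
\end{prop}

When $b_k=b$ for all $k$, the sum in (b) equals $b2^{-K}$, and so
\begin{equation}\label{e.logh}
|\wY(x)-\wY(y)|\le\Lip(Y)\sqrt t+\frac{4bm\log L}{\log(1/t)} .
\end{equation}
The second proposition contains the obstructions.

\begin{prop}\label{p.obstruct}
Let $\mu$ be a Gibbs measure on $\Sigma$ which is maximizing for $f\in C(\Sigma)$.
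\begin{enumerate}
\item[(a)] If $\kappa=\liminf_nD_n(f)/\log n$ is finite, then $\int f\,d\mu-\int f\,d\nu\le\kappa\,h(\nu|\mu)$ for every $\nu$.
\item[(b)] If $\mu$ is also an equilibrium state of $f$, and does not have maximal entropy, then $\liminf_nD_n(f)/\sqrt n\ge\rho/\sqrt{2\pi}>0$.
\end{enumerate}
\end{prop}

We first deduce the theorems from these propositions.

\begin{proof}[Proof of Theorem \ref{t.expose}]
Since $\Sigma$ has measures of different entropies, $X$ carries more than one measure. So (i) implies (ii).

Suppose that (iii) fails, and that $\mu$ is maximizing for an $\omega$-continuous $f$. By \eqref{e.lift}, $\liminf_nD_n(f\circ\pi)/\log n=0$. Proposition \ref{p.obstruct}(a), applied to $f\circ\pi$ and the Gibbs measure lifting $\mu$, shows that every measure is maximizing. So (ii) implies (iii).

Now assume (iii), and let $\mu$ be any subgaussian measure, with functions $g_j$ and constants $C_j$. Put $z_j=2e^{C_j}$. For $j,m\ge1$, take the sequence $(b_k)$ given by Lemma \ref{l.seq} for $R=4m\log L$ and $b=\log(3z_j^2)$. Apply Proposition \ref{p.build} with $Y=|S_mg_j|/\sqrt m$ and $u=e^Y$, and set $f_{j,m}=\wY-Y$.

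By part (b) and Lemma \ref{l.seq}, $f_{j,m}$ is $\omega$-continuous. By part (c), $\int f_{j,m}\,d\mu=0$. Since $\int|S_mg_j|\,d\nu\ge m|\int g_j\,d\nu|$, part (a) gives
\[
\int f_{j,m}\,d\nu\le\min\Big\{0,\ \log(3z_j^2)+1-\sqrt m\,\Big|\int g_j\,d\nu\Big|\Big\}
\]
for every $\nu$. If $\nu\ne\mu$, then $\int g_j\,d\nu\ne0$ for some $j$, and the right side is negative for large $m$. Therefore the $\omega$-continuous function
\[
f=\sum_{j,m\ge1}2^{-j-m}\frac{f_{j,m}}{1+\|f_{j,m}\|_\omega}
\]
exposes $\mu$.
\end{proof}

For the doubling map the result can be written out in full. Let $g_{2q-1}(x)=\cos2\pi qx$ and $g_{2q}(x)=\sin2\pi qx$. For $j,m\ge1$, set
\begin{gather*}
W_0(x)=\frac1{\sqrt m}\Big|\sum_{i<m}g_j(2^ix)\Big|,\qquad W_{k+1}(x)=\big(W_k(x)+W_k(2^{m2^k}x)-2\big)^+,\\
f_{j,m}(x)=\sum_{k\ge0}2^{-k-1}\min\big\{W_k(x)+W_k(2^{m2^k}x),\,2\big\}-W_0(x),
\end{gather*}
and let $F=\sum_{j,m\ge1}2^{-j}4^{-m}f_{j,m}$. By Lemma \ref{l.torus} we may take $z=2\sqrt e$. Since $e^2>2+z$, the argument above shows that $F$ exposes Lebesgue measure. Since $\Lip(W_0)\le2\pi j2^m$, summing \eqref{e.logh} gives $|F(x)-F(y)|\le C/\log(1/d(x,y))$.

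\begin{proof}[Proof of Theorem \ref{t.const}]
The upper bound follows from Proposition \ref{p.obstruct}(a) and \eqref{e.DV}.

For the lower bound, fix $\nu$ and $b>\log2$, and let $z=e^b-2$. For $m\ge1$ define
\[
u(x)=\frac zQ\cdot\frac{\nu[x_0\cdots x_{m-1}]}{\mu[x_0\cdots x_{m-1}]},\qquad Y=\log\max\{u,1\}.
\]
Then $e^Y\le1+u$ and $\int u\,d\mu=z/Q$. Repeated use of the first inequality in \eqref{e.mix} gives \eqref{e.block}. Apply Proposition \ref{p.build} with $b_k=b$, and let $f_m=(\wY-Y)/m$. Then $\mu$ is maximizing for $f_m$, with $\int f_m\,d\mu=0$, and
\[
-\int f_m\,d\nu\ge\frac1m\Big(\int\log u\,d\nu-b\Big)\longrightarrow h(\nu|\mu)\qquad\text{as }m\to\infty .
\]
The function $Y$ is locally constant. The function $s_k$ takes values in $[0,b]$ and depends only on the first $m2^{k+1}$ symbols. Hence, for fixed $m$,
\[
V_n(f_m)\le O(1)+b\sum_{k\ge0}\frac{\min\{n,m2^{k+1}\}}{m2^{k+1}}\le b\log_2n+O(1).
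\]
By Theorem \ref{t.expose} there is an $\omega_1$-continuous $F$ on $\Sigma^+$ that exposes $\mu$, and it satisfies $V_n(F)=O(\log n)$. Given $\delta\in(0,1)$, the function
\[
(1-\delta)\frac{\log2}{b}f_m+\epsilon F
\]
therefore lies in $\mathcal E$ for small $\epsilon>0$. The term $\epsilon F$ can only increase $\int f\,d\mu-\int f\,d\nu$. Letting $m\to\infty$, and then $\delta\to0$ and $b\to\log2$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.freeze}]
Suppose that an $\omega$-continuous $f$ freezes on $\mu$. After multiplying $f$ by a constant, $\mu$ is both maximizing and an equilibrium state for $f$. The same is then true of the lifted Gibbs measure and $f\circ\pi$. The converse statement now follows from Proposition \ref{p.obstruct}(b) and \eqref{e.lift}.

For the construction, let $\mu$ be the equilibrium state of the H\"older potential $\varphi$, and put $g=\int\varphi\,d\mu-\varphi$. Then $g$ is subgaussian, with some constant $C_0$, and
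\begin{equation}\label{e.ent}
h(\nu)-h(\mu)\le\int g\,d\nu\qquad\text{for all }\nu .
\end{equation}
Replacing $d$ by a power of $d$ does not affect $\omega_\alpha$-continuity, so we may assume that $g$ is Lipschitz. For $j\ge0$ and $m=2^j$, define
\[
Y_j=\frac1{2\sqrt m}\big(|S_mg|+|S_mg|\circ T^m-|S_{2m}g|\big).
\]
The triangle inequality gives $0\le Y_j\le|S_mg|/\sqrt m$. So Proposition \ref{p.build}(c) applies to $Y_j$ with this $m$, with $z=2e^{C_0}$, and with the constant sequence $b=\log(2+z)$. Note that $b$ does not depend on $j$. Set
\[
f_0=\sum_{j\ge0}2^{-j/2}\,\wY_j-|g| .
\]
For every $\nu$ we have the telescoping identity
\[
\sum_{j<J}2^{-j/2}\int Y_j\,d\nu=\int|g|\,d\nu-2^{-J}\int|S_{2^J}g|\,d\nu .
\]
The last term, $2^{-J}\int|S_{2^J}g|\,d\nu$, is at least $|\int g\,d\nu|$. For $\nu=\mu$ it tends to $0$, by the ergodic theorem. Parts (a) and (c) of Proposition \ref{p.build} now give
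\[
\int f_0\,d\nu\le-\Big|\int g\,d\nu\Big|,\qquad\int f_0\,d\mu=0 .
\]

To estimate the modulus of $f_0$, let $d(x,y)=e^{-r}$ with $r\ge1$. We have $\Lip(Y_j)\le2\Lip(g)L^{2m}$. If $8m\log L\le r$, then \eqref{e.logh} gives
\[
|\wY_j(x)-\wY_j(y)|\le2\Lip(g)e^{-r/4}+\frac{4bm\log L}{r}.
\]
For every $j$ we also have $0\le\wY_j\le b$. Hence $|\wY_j(x)-\wY_j(y)|\le C\min\{1,2^j/r\}$, with $C$ independent of $j$ and $r$. Since $\sum_j2^{-j/2}\min\{1,2^j/r\}=O(r^{-1/2})$, the function $f_0$ is $\omega_{1/2}$-continuous.

Finally, let $F$ be an $\omega_1$-continuous function exposing $\mu$ with $\int F\,d\mu=0$, and put $f=f_0+F$. For $\beta\ge1$ and $\nu\ne\mu$, inequality \eqref{e.ent} gives
\[
h(\nu)+\beta\int f\,d\nu<h(\nu)-\Big|\int g\,d\nu\Big|\le h(\mu)=h(\mu)+\beta\int f\,d\mu .\qedhere
\]
\end{proof}

It remains to prove the two propositions. The main point of Proposition \ref{p.build} is the following estimate.

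\begin{lem}\label{l.moment}
In the setting of Proposition \ref{p.build}, suppose that $e^Y\le1+u$, where $u\ge0$ satisfies \eqref{e.block}. Define $z_0=z$ and $z_{k+1}=e^{-b_k}z_k(2+z_k)$. Then $\int W_k\,d\mu\le z_k$ for all $k$.
\end{lem}

\begin{proof}
Write a prime for composition with $T^{m2^k}$. Define $U_0=u$ and
\[
U_{k+1}=e^{-b_k}\big(U_k+U_k'+U_kU_k'\big).
\]
We claim that $e^{W_k}\le1+U_k$. This holds for $k=0$. If it holds for $k$, then since $e^{-b_k}\le1$,
\[
e^{W_k+W_k'-b_k}\le e^{-b_k}(1+U_k)(1+U_k')\le1+U_{k+1}.
\]
Also $1\le1+U_{k+1}$, so the claim holds for $k+1$. In particular $W_k\le U_k$.

By induction, $U_k$ is a polynomial with non-negative coefficients in the variables $u\circ T^{mi}$, $0\le i<2^k$. It has degree at most one in each variable, because $U_k$ and $U_k'$ involve disjoint sets of indices $i$. Applying \eqref{e.block} to each monomial, we see that $\int U_k\,d\mu$ is at most the value of this polynomial when every variable equals $z$. That value is $z_k$.
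\end{proof}

\begin{proof}[Proof of Proposition \ref{p.build}]
The bounds on $\wY$ hold because $0\le s_k\le b_k$. We have $W_k+W_k\circ T^{m2^k}=W_{k+1}+s_k$. Integrating against $\nu$, dividing by $2^{k+1}$ and summing over $k$ gives
\begin{equation}\label{e.balance}
\int Y\,d\nu-\int\wY\,d\nu=\lim_{k\to\infty}2^{-k}\int W_k\,d\nu\ \ge0 .
\end{equation}
This proves (a).

For (b), note that $W_{k+1}$ and $s_k$ are $1$-Lipschitz functions of $W_k+W_k\circ T^{m2^k}$. By induction, both have Lipschitz constant at most
\[
\Lip(Y)\sum_{i<2^{k+1}}L^{mi}\le\Lip(Y)L^{m2^{k+1}} .
\]
The terms of $\wY$ with $k\ge K$ contribute at most $\sum_{k\ge K}2^{-k-1}b_k$ to $|\wY(x)-\wY(y)|$. If $K=0$ there are no other terms. If $K\ge1$, then $t\le e^{-R2^{K-1}}$, which means that $L^{m2^K}\le t^{-1/2}$. So the terms with $k<K$ contribute at most $\Lip(Y)L^{m2^K}t\le\Lip(Y)\sqrt t$.

For (c), by \eqref{e.balance} and Lemma \ref{l.moment} it suffices to show that $(z_k)$ is bounded. In the first case, $z_k\le z$ implies $z_{k+1}\le e^{-b}(2+z)z_k\le z$. In the second case we claim that
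\[
z_k\le3^kz^2e^{-(b_0+\dots+b_{k-1})}\le1\qquad\text{for }k\ge1 .
\]
The second inequality follows from the hypothesis on $(b_k)$. The first holds for $k=1$ because $2+z\le3z$. It passes from $k$ to $k+1$ because $z_k\le1$ implies $z_{k+1}\le3e^{-b_k}z_k$.
\end{proof}

We turn to Proposition \ref{p.obstruct}. Let $\mu$ be the Gibbs measure of $\varphi$, where $P(\varphi)=0$. We subtract a constant from $f$ so that $\int f\,d\mu=0$. Then \eqref{e.over} applies, and we abbreviate $D_n=D_n(f)$. The next lemma shows that a $\mu$-typical word of length $N$ contains a subword of length about $\log N/h(\nu|\mu)$ on which $f$ behaves as it does for $\nu$.

\begin{lem}\label{l.wait}
Let $\nu$ be ergodic with $\gamma=-\int f\,d\nu>0$, and let $0<\epsilon<\gamma$. For large $N$, put
\[
n=\Big\lfloor\frac{\log N}{h(\nu|\mu)+2\epsilon}\Big\rfloor,
\]
and call a word $w$ of length $n$ \emph{bad} if $S_nf\le-(\gamma-\epsilon)n$ on $[w]$. Let $E_N$ be the set of $x$ such that $x_0\cdots x_{N-1}$ has no bad subword. Then $\mu(E_N)\to0$ as $N\to\infty$.
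\end{lem}

\begin{proof}
By the ergodic theorem and the Shannon--McMillan--Breiman theorem, for large $n$ there is a set of $\nu$-measure at least $1/2$ on which
\begin{gather*}
S_nf(x)\le-\Big(\gamma-\frac\epsilon2\Big)n,\qquad S_n\varphi(x)\ge\Big(\int\varphi\,d\nu-\frac\epsilon3\Big)n,\\
\nu[x_0\cdots x_{n-1}]\le e^{-(h(\nu)-\epsilon/3)n}.
\end{gather*}
This set meets at least $\frac12e^{(h(\nu)-\epsilon/3)n}$ cylinders of length $n$. Since $D_n=o(n)$, the corresponding words are bad. Let $B$ be the union of the cylinders of all bad words. By \eqref{e.gibbs}, for large $N$,
\[
\mu(B)\ge e^{-(h(\nu|\mu)+\epsilon)n}\ge N^{-\theta},\qquad\text{where }\theta=\frac{h(\nu|\mu)+\epsilon}{h(\nu|\mu)+2\epsilon}<1 .
\]
If $x\in E_N$, then $\sigma^{i(n+p)}x\notin B$ for $0\le i<\lfloor N/(n+p)\rfloor$. Applying the second inequality in \eqref{e.mix} to these times in turn gives
\[
\mu(E_N)\le\big(1-Q^{-1}N^{-\theta}\big)^{\lfloor N/(n+p)\rfloor}.
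\]
This tends to $0$ because $n=O(\log N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.obstruct}]
(a) Both sides of the inequality respect the ergodic decomposition of $\nu$. So we may assume that $\nu$ is ergodic and that $\gamma=-\int f\,d\nu>0$. Fix $\epsilon$, $N$ and $n$ as in Lemma \ref{l.wait}.

We cut the sequence $x_0x_1\cdots$ at times $0=\tau_0<\tau_1<\cdots$, defined as follows. If $\sigma^{\tau_j}x\in E_N$, we say that step $j$ \emph{fails}, and set $\tau_{j+1}=\tau_j+N$. Otherwise, $\tau_{j+1}$ is the least integer $\tau\ge\tau_j+n$ such that $x_{\tau-n}\cdots x_{\tau-1}$ is bad. In both cases $\tau_{j+1}-\tau_j\le N$. Each event $\{\tau_j=\tau\}$ is a union of cylinders of length $\tau$. So by the first inequality in \eqref{e.mix}, each step fails with probability at most $Q\mu(E_N)$.

By \eqref{e.over}, the sum of $f$ over the times in $[\tau_j,\tau_{j+1})$ is at most $D_N+p\|f\|$. If step $j$ does not fail, we apply \eqref{e.over} only to the part before the bad word, and the bound improves by $(\gamma-\epsilon)n$. Hence for every $J\ge1$,
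\[
\frac1J\int S_{\tau_J(x)}f(x)\,d\mu(x)\le D_N+p\|f\|-(\gamma-\epsilon)\,n\,\big(1-Q\mu(E_N)\big).
\]
Since $J\le\tau_J\le NJ$ and $\int f\,d\mu=0$, the left side tends to $0$ as $J\to\infty$, by the ergodic theorem and bounded convergence. So the right side is non-negative. Dividing by $\log N$ and using Lemma \ref{l.wait}, we obtain
\[
\kappa\ge\frac{\gamma-\epsilon}{h(\nu|\mu)+2\epsilon}.
\]
Letting $\epsilon\to0$ gives $\gamma\le\kappa\,h(\nu|\mu)$.

(b) Write $h=h(\mu)$, so that $P(f)=h$. Let
\[
Z_n=\sum_{|w|=n}\exp\Big(\min_{[w]}S_nf\Big).
\]
Concatenating arbitrary words of length $n$, with connecting words of length $p$, shows that $(n+p)P(f)\ge\log Z_n-p\|f\|$. Thus $Z_n\le C_1e^{nh}$, where $C_1=e^{p(h+\|f\|)}$.

Put $\iota_n(x)=-\log\mu[x_0\cdots x_{n-1}]-nh$. Since $y^+\le e^y$,
\[
\int(S_nf+\iota_n-D_n)^+\,d\mu\le\int e^{S_nf+\iota_n-D_n}\,d\mu\le Z_ne^{-nh}\le C_1 .
\]
On the other hand, \eqref{e.over} gives
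\[
S_nf+\iota_n^+=\max\{S_nf,\ S_nf+\iota_n\}\le D_n+p\|f\|+(S_nf+\iota_n-D_n)^+ .
\]
Integrating, and using $\int S_nf\,d\mu=0$, we find that
\[
\int\iota_n^+\,d\mu\le D_n+p\|f\|+C_1 .
\]
By \eqref{e.gibbs}, $\iota_n$ differs from $-S_n(\varphi-\int\varphi\,d\mu)$ by at most $\log Q$. So $\iota_n/\sqrt n$ converges in distribution to a centered Gaussian with variance $\rho^2$. It follows that $\liminf_nn^{-1/2}\int\iota_n^+\,d\mu\ge\rho/\sqrt{2\pi}$, which proves (b).
\end{proof}

\end{document}
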